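\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Min $st$-Cut of a Planar Graph in $O(n\log\log n)$ Time, Without Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof that a min $st$-cut of a planar undirected $n$-vertex graph with
non-negative edge weights can be found deterministically in $O(n\log\log n)$ time and $O(n)$
space. The graph is divided by breadth-first search into disks of small perimeter but
unrestricted size. This removes the need for $r$-divisions with few holes, for Monge heaps, and
for cutting the graph along the paths found by the recursion.
\end{abstract}

\section{Introduction}
Let $G$ be an undirected graph with non-negative edge weights. For a vertex set $S$, write
$\delta(S)$ for the set of edges with exactly one end in $S$. A \emph{min $st$-cut} is a set
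$\delta(S)$ of least total weight subject to $s\in S$ and $t\notin S$.

When $G$ is planar, Itai and Shiloach~\cite{IS79} and Reif~\cite{Reif} reduced the problem to a
sequence of shortest path problems in the dual. Reif solved these by divide-and-conquer in
$O(n\log^2n)$ time, and Frederickson~\cite{Fred} obtained $O(n\log n)$. The following theorem is
due to Wulff-Nilsen~\cite{WN}. Italiano and Sankowski~\cite{IS10} obtained the same time bound;
see also the joint paper~\cite{INSW}.

\begin{theorem}\label{Thm:Main}
A min $st$-cut of a planar undirected $n$-vertex graph with non-negative edge weights can be
computed deterministically in $O(n\log\log n)$ time and $O(n)$ space.
\end{theorem}

On top of single-source and multiple-source shortest path algorithms, the proof
in~\cite{WN,INSW} has three layers. The first is an $r$-division into small pieces with $O(1)$
holes each, built from repeated cycle separators; Klein, Mozes, and Sommer~\cite{KMS} later gave
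a linear-time construction. The second is the Monge-heap implementation of Dijkstra's algorithm
by Fakcharoenphol and Rao~\cite{FR}. It has to work across different holes, and in subgraphs cut
out by implicitly represented paths. The third expands these overlapping paths and runs Reif's
algorithm again between them. The algorithm of~\cite{IS10} has a single phase but shares the
first two layers. It is described for pieces without holes, whose boundaries form a connected
``skeleton'', and needs further arguments when there are holes.

Our starting point is that holes are the price of making the pieces small, and that \emph{the
pieces need not be small}. The multiple-source algorithm of Das, Kipouridis, Probst Gutenberg,
and Wulff-Nilsen~\cite{DKPW} spends time per vertex logarithmic in the \emph{perimeter} of a
piece. So whatever lies behind a short cycle can be left undivided, and then a connected
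skeleton always exists. This simplifies each layer.
\begin{itemize}
\item The division comes from one breadth-first search and Euler's formula.
\item Every piece is a disk, and Dijkstra's algorithm can be accelerated with arrays, binary
search, and one ordinary heap.
\item A subproblem is just a set of skeleton edges, and it is split by counting parities along a
fixed tour of the skeleton. The recursion never cuts a piece or expands a path, and there is no
second phase.
\end{itemize}
We cite Reif's reduction and the two shortest path algorithms, and prove everything else.

Several of the ideas we use are known. Running Reif's recursion on distances between piece
boundaries is the plan of~\cite{WN,IS10}, and using the Monge property inside Dijkstra's
algorithm is from~\cite{FR}. Lemma~\ref{Lem:Minima} is the elementary search for row minima of a
monotone matrix~\cite{SMAWK}. Stopping the recursion when its two bounding paths meet is an idea
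we know from Erickson's notes~\cite{Eri}. The division combines sparse breadth-first
levels~\cite{LT,Baker} and their connectivity~\cite{Miller,KMS} with the usual simplification of
a planar Voronoi diagram (see, e.g.,~\cite{MP}).

Section~\ref{sec:Prelim} states the tools and Section~\ref{sec:Reif} recalls the reduction. The
algorithm is in Section~\ref{sec:Algo}, and the division it uses is constructed in
Section~\ref{sec:Div}. Section~\ref{sec:Concl} concludes.

\section{Preliminaries}\label{sec:Prelim}
The input graph is simple; the graphs derived from it may have loops and parallel edges. We
identify each edge of a connected plane graph with its dual edge. Then the sets $\delta(S)$ are
exactly the edge sets with all degrees even in the dual, and the minimal non-empty ones are the
simple cycles of the dual. The \emph{sides} of a face are the edges on the walk around it,
counted with multiplicity.

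Single-source shortest paths in a planar graph with non-negative lengths can be computed in
linear time~\cite{HKRS}. We also use the following result.

\begin{Lem}[Das et al.~\cite{DKPW}]\label{Lem:MSSP}
Let a connected plane graph have $N$ edges of non-negative length and $\kappa\geq3$ marked leaves
on its outer face.
\begin{enumerate}
\item[(a)] In $O(N\log\kappa)$ time and space one can build a structure that returns the distance
between any two marked leaves in $O(\log\kappa)$ time.
\item[(b)] Any $q$ such queries given in advance can be answered in $O((N+q)\log\kappa)$ time and
$O(N+q)$ space.
\end{enumerate}
\end{Lem}
Part (a) is the main theorem of~\cite{DKPW}, applied after joining the marked leaves by a cycle
of infinitely long edges. (Ties can be broken deterministically, by number of edges and then as
in~\cite{EFL}.) Part (b) is the same algorithm run breadth-first. Its recursion has
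$O(\log\kappa)$ levels, each of size $O(N)$ and computed from the preceding one alone, and a
query descends through the levels carrying $O(1)$ words~\cite[Algorithms~1 and~2]{DKPW}. So we
advance all queries together and keep only two levels.

We call a connected plane graph a \emph{triangulated disk} if its inner faces have at most three
sides and its outer face is bounded by a simple cycle with at least three edges, the
\emph{boundary}. The next theorem is proved in Section~\ref{sec:Div}. It places no bound on how
much of $D$ lies inside one face of $K$.

\begin{theorem}\label{Thm:Div}
Given a triangulated disk $D$ with $N$ edges and an integer $\ell\geq2$, one can find in
$O(N+\ell)$ time a connected subgraph $K$ that contains the boundary and has $O(1+N/\ell^2)$
inner faces. The walk around each inner face of $K$ consists of $O(\ell)$ non-boundary sides and
at most six subpaths of the boundary, each with at most $\ell^2$ edges.
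\end{theorem}

\section{Reif's Reduction}\label{sec:Reif}
Delete the edges of weight zero from $G$ and keep the component of $s$. We may assume that it
contains $t$. Embed it, and find a shortest path $p_1,\ldots,p_k$ in the dual from a vertex on
face $s$ to a vertex on face $t$. Slit the dual along this path, so that the path gets a second
copy $p_1',\ldots,p_k'$ and the faces $s$ and $t$ merge into the outer face. The result is
connected. By~\cite{IS79,Reif}, the weight of a min $st$-cut is the least distance between $p_i$
and $p_i'$ over all $i$, and a path attaining it maps back to a min $st$-cut of $G$.

In the slit, attach a new leaf $a_i$ to $p_i$ and a new leaf $b_i$ to $p_i'$ by edges of length
zero. Expand each vertex of degree more than three into a tree of zero-length edges. We obtain,
in linear time, a connected plane graph $H$ of size $O(n)$ and maximum degree three in which
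every cycle has positive length. The \emph{terminals} $a_1,\ldots,a_k,b_k,\ldots,b_1$ lie in this
order on its outer face. Let $\lambda_i$ be the distance from $a_i$ to $b_i$. It suffices to
compute the numbers $\lambda_1,\ldots,\lambda_k$, since one more shortest path computation then
gives the cut. We may assume $k\geq2$.

We express the fact that these shortest paths need not cross in terms of cuts, which takes care
of ties. Merge all terminals into one vertex in the outer face of $H$, and let $D$ be the dual of
the resulting graph. As $H$ stays connected when its terminals are removed, the $2k$ terminal
edges form a simple cycle of $D$. So $D$ is a triangulated disk with this cycle as its boundary.
Let $o$ be the boundary vertex between the edges of $b_1$ and $a_1$. Removing the edges of $a_i$
and $b_i$ from the boundary leaves two paths; let $L_i$ be the vertex set of the one containing
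$o$. Then $L_1\subset\cdots\subset L_k$.

An \emph{$i$-set} is a set $Y$ of vertices of $D$ that meets the boundary exactly in $L_i$. By
duality, the sets $\delta(Y)$ for $i$-sets $Y$ are precisely the edge sets of $H$ whose vertices
of odd degree are $a_i$ and $b_i$. Such an edge set consists of an $a_ib_i$-path and some cycles.
Its least possible length is therefore $\lambda_i$, and we call $Y$ \emph{optimal} if it attains
this length. Since cycles have positive length, $\delta(Y)$ is then a shortest $a_ib_i$-path.

\begin{Lem}\label{Lem:Uncross}
If $Y$ is an optimal $i$-set, $Y'$ is an optimal $j$-set, and $i<j$, then $Y\cap Y'$ is an
optimal $i$-set and $Y\cup Y'$ is an optimal $j$-set.
\end{Lem}
\begin{proof}
They are an $i$-set and a $j$-set because $L_i\subset L_j$. No edge occurs more often in
$\delta(Y\cap Y')$ and $\delta(Y\cup Y')$ together than in $\delta(Y)$ and $\delta(Y')$ together.
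So the two new lengths sum to at most $\lambda_i+\lambda_j$.
\end{proof}

\section{The $O(n\log\log n)$ Time Algorithm}\label{sec:Algo}
We prove the time bound first and reduce the space to $O(n)$ in Section~\ref{sec:Space}.
Throughout, $\beta=\lceil\log_2n\rceil^3$ and $\ell=\beta^2$, and we assume that $n$ is large
enough that $2\leq\ell\leq\sqrt n$.

\subsection{Pieces}
Apply Theorem~\ref{Thm:Div} to $D$. The non-boundary edges of $K$ are called \emph{ports}; there
are $O(n/\ell)$ of them. In $H$, subdivide each port into a path of three edges with the same
total length. The middle edge, the \emph{link} of the port, gets length zero. The ends of links
and the terminals are called \emph{pins}.

Removing all links splits $H$ into connected \emph{pieces}, one for each inner face of $K$. Since
$K$ is connected, its faces are disks. Hence the pins of a piece, one for each side of the face,
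are leaves on the outer face of the piece. A piece has $O(\ell)$ port pins and $O(\ell^2)$
terminals. Its terminals can be partitioned into $O(1)$ \emph{runs}, where a run has the form
$a_i,\ldots,a_j$ or $b_i,\ldots,b_j$ and is consecutive in the cyclic order of the pins of the
piece.

Let $d_P$ denote distance inside piece $P$. We apply Lemma~\ref{Lem:MSSP}(a) to every piece, in
$O(n\log\ell)$ total time. A \emph{query} for the distance $d_P$ between two pins then takes
$O(\log\ell)$ time.

\begin{Lem}\label{Lem:Minima}
Let $A$ and $B$ be non-empty arrays of pins of a piece $P$, taken from disjoint intervals of the
cyclic order, with $A$ clockwise and $B$ counterclockwise. Given $c:B\to\mathbb R$, let $\nu(p)$
for $p\in A$ be the first $q\in B$ minimizing $c(q)+d_P(p,q)$. With $O(|B|\log\ell)$ steps and
queries, one can compute $\nu$ as a sorted list of intervals of $A$ on which it is constant.
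\end{Lem}
\begin{proof}
The map $\nu$ is monotone. Otherwise some $p$ precedes $p'$ while $q'=\nu(p')$ precedes
$q=\nu(p)$. The cyclic order is then $p,p',q,q'$, so a shortest $pq$-path meets a shortest
$p'q'$-path. Exchanging their tails gives
\[
 d_P(p,q')+d_P(p',q)\leq d_P(p,q)+d_P(p',q').
\]
This contradicts the sum of the inequalities $c(q)+d_P(p,q)<c(q')+d_P(p,q')$ and
$c(q')+d_P(p',q')\leq c(q)+d_P(p',q)$.

Scan $B$ to find $q=\nu(p)$ for the middle element $p$ of $A$. Recurse on the part of $A$ before
$p$ with the part of $B$ up to $q$, and on the part of $A$ after $p$ with the part of $B$ from
$q$ on. Stop when the part of $A$ is empty or the part of $B$ is a single pin. There are
$O(\log\ell)$ levels. The parts of $B$ scanned on one level have at least two elements and
overlap only in their ends, so their total size is at most $2|B|$.
\end{proof}

\subsection{Shortest paths through a set of ports}
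For a set $X$ of ports, let $d_X$ denote distance in $H$ after removing the links of all ports
outside $X$. Plain Dijkstra on the pins would relax $O(\ell)$ edges per pin. Reducing this to
about $\beta=\sqrt\ell$ is all we need.

\begin{Lem}\label{Lem:Search}
Call the pins of the ports in $X$, together with at most two given terminals, \emph{active}. The
distances $d_X$ from one active pin to all others can be found in
$O(|X|\beta\log^2n+\log\ell)$ time and $O(n)$ space. So can the links used by a shortest walk to
a given active pin, each link being used at most once.
\end{Lem}
\begin{proof}
If $X$ is empty, at most one query is needed. Otherwise there are $O(|X|)$ active pins, and we
ignore all other pins. Consider the graph whose edges are the links of $X$ and, for all pins
$u,v$ of a common piece $P$, an edge $uv$ of length $d_P(u,v)$. Distances in this graph equal
$d_X$. We run Dijkstra's algorithm on it with a binary heap, but relax only some of the edges.
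Write $d(u)$ for the label of $u$.

Sort the pins of each piece cyclically and split them into $O(\beta)$ \emph{blocks} of at most
$\beta$ consecutive pins. For a block $B$, let $U_B$ be its set of unsettled pins. As long as
$U_B\neq\emptyset$, we keep a set $C_B$ of settled pins, initially empty, and a map $\nu_B$
sending each pin of the piece outside $B$ to a $d_P$-nearest pin of $U_B$. The map is computed by
Lemma~\ref{Lem:Minima} with $c=0$ and evaluated by binary search. After settling a pin $u$ in
block $B$ of piece $P$, we do the following.
\begin{enumerate}
\item Relax the link at $u$, if any, and the edges from $u$ to $U_B$.
\item For each other block $B'$ of $P$ with $U_{B'}\neq\emptyset$, relax the edge from $u$ to
$\nu_{B'}(u)$ and add $u$ to $C_{B'}$.
\item If $U_B\neq\emptyset$, recompute $\nu_B$. If also $C_B\neq\emptyset$, sort $C_B$ and use
Lemma~\ref{Lem:Minima} to choose, for each $v\in U_B$, a pin $q\in C_B$ minimizing
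$d(q)+d_P(q,v)$. Relax these edges $qv$, and remove from $C_B$ the pins that were not chosen.
\end{enumerate}

We claim that after these steps, for each edge from a settled pin $u$ to an unsettled pin $v$,
\emph{some} unsettled pin has label at most $d(u)$ plus the length of $uv$. Step~1 ensures this
for links and for edges within a block. So let $v$ lie in a block $B$ and let $u$ lie in another
block of the same piece. If $U_B$ has not changed since $u$ was settled, then $\nu_B(u)$ is such
a pin by Step~2. Otherwise Step~3 has been run on $B$ since $u$ entered $C_B$, and the first such
run gave $v$ itself a small enough label.

Every finite label is the length of a path. Apply the claim to the first edge that leaves the
settled set on a shortest path to any unsettled pin. By induction, the least unsettled label is
at most the distance of that pin. So every reachable pin is settled with its correct distance,
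and parent pointers give the links on a shortest path.

When Step~3 starts, $C_B$ consists of at most $\beta$ pins kept by the previous Step~3 on $B$ and
the pins added since. Each settled pin causes $O(\beta)$ additions. Hence there are
$O(|X|\beta\log\ell)$ steps, queries, and heap operations in all, each taking $O(\log n)$ time.
The space is $O(|X|\beta\log\ell)=O(n)$.
\end{proof}

\subsection{The recursion}\label{sec:Rec}
A call $(i,j,X)$ computes $\lambda_m$ for all $i<m<j$. Associated with it are an optimal $i$-set
$Y_i$ and an optimal $j$-set $Y_j\supseteq Y_i$, where by convention $Y_0=\emptyset$ and
$Y_{k+1}=V(D)$. A vertex of $D$ is \emph{low} if it is in $Y_i$, \emph{high} if it is not in
$Y_j$, and \emph{free} otherwise. The set $X$ consists of the ports whose ends in $D$ are neither
both low nor both high. The call receives $X$ and the status of the ends of its ports; the sets
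$Y_i$ and $Y_j$ are never stored. The first call has $i=0$, $j=k+1$, and all ports in $X$. A call
with $j=i+1$ does nothing.

Let $i<m<j$. By Lemma~\ref{Lem:Uncross}, if $Y$ is an optimal $m$-set, then so is
\begin{equation}\label{eq:clamp}
 (Y\cup Y_i)\cap Y_j.
\end{equation}
This set contains all low vertices and no high ones. Therefore:
\begin{itemize}
\item[$(*)$] Some shortest $a_mb_m$-path uses no port outside $X$, and uses every port that has
one low and one high end.
\end{itemize}
There are two kinds of call.

\paragraph{Final calls}
Suppose some port has one low and one high end, and let $x$ be one of its pins. By $(*)$,
\[
 \lambda_m=d_X(x,a_m)+d_X(x,b_m)\qquad\text{for all }i<m<j.
\]
Apply Lemma~\ref{Lem:Search} from $x$. If $z$ is one of these terminals and $P$ is its piece,
then $d_X(x,z)$ is the minimum of $d_X(x,q)+d_P(q,z)$ over the pins $q$ of $P$ reached by the
search. There is such a pin, by $(*)$. We compute these minima with one application of
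Lemma~\ref{Lem:Minima} per run, restricted to the indices between $i$ and $j$. A piece has $O(1)$
runs, so this takes $O(|X|\log\ell+j-i)$ steps and queries. No recursion is needed.

\paragraph{Splitting calls}
Otherwise every port in $X$ has a free end. Let the \emph{pivot} be $m=\lfloor(i+j)/2\rfloor$,
and apply Lemma~\ref{Lem:Search} from $a_m$ to $b_m$. By $(*)$, the walk found has length
$\lambda_m$. The edges of $H$ that it uses an odd number of times form $\delta(Y)$ for an optimal
$m$-set $Y$. We do not compute $Y$, but we know which edges of $K$ lie in $\delta(Y)$: those of
$a_m$ and $b_m$, and the ports whose links were used.

As $K$ is connected, this tells us which ends of ports lie in $Y$. Before the recursion starts,
fix a tour from $o$ around a spanning tree of $K$. Record the time of the first visit to each
vertex and the at most two times at which each edge is traversed. Since $o\in Y$, a vertex of $K$
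lies in $Y$ exactly when the tour traverses edges of $\delta(Y)$ an even number of times before
reaching it. We sort these $O(|X|+1)$ traversal times and do a binary search for each end of a
port in $X$. This takes $O(1+|X|\log n)$ time.

Let $Y_m$ be the set~\eqref{eq:clamp}. It consists of the low vertices and the free vertices in
$Y$, so we know which ends of ports in $X$ belong to it. We recurse on $(i,m)$ and $(m,j)$. Since
$Y_i\subseteq Y_m\subseteq Y_j$, the port sets of both calls are subsets of $X$, and one scan of
$X$ produces them.

\paragraph{Running time}
The free vertices of a splitting call are partitioned between its two children. So calls at the
same depth have disjoint sets of free vertices, and each port belongs to at most two splitting
calls per depth. Every call but the first inherits its ports from a splitting call. Hence the sum
of $|X|$ over all calls is $O((n/\ell)\log n)$. There are $O(k)$ calls, and the final calls have
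disjoint index ranges. The recursion therefore takes time
\[
 O\Bigl(\frac n\ell\log n\cdot\beta\log^2n+k\log\ell\Bigr)=O(n+k\log\ell).
\]
Together with the preprocessing, this is $O(n\log\ell)=O(n\log\log n)$.

\subsection{Linear space}\label{sec:Space}
The port sets on the recursion stack take $O((n/\ell)\log n)=O(n)$ space. Only the structures
that answer queries are too large, and we replace them as follows.

For queries between two port pins, we store a table with $O(\ell^2)$ entries per piece. These
tables have total size $O(n)$, and Lemma~\ref{Lem:MSSP}(b) fills them in $O(n\log\ell)$ time and
$O(n)$ space.

Every other query involves a terminal. To serve a run in a piece with $N$ edges, we build the
structure of Lemma~\ref{Lem:MSSP}(a) if $N\leq\ell^4$. Otherwise we tabulate all $O(\ell^4)$
distances between its pins by Lemma~\ref{Lem:MSSP}(b). Either way, we spend $O(N\log\ell)$ time
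and $O(n)$ working space, and the result has size $O(\ell^4\log\ell)$.

A splitting call with pivot $m$ builds the structures for the runs of $a_m$ and $b_m$, unless an
ancestor holds them, and keeps them until it returns. A final call builds, uses, and discards the
missing ones one at a time. Thus $O(\log n)$ structures exist at any moment, and they occupy
$O(n)$ space. If a call $(i,j,X)$ builds the structure for a run, then the run contains neither
index $i$ nor index $j$, since each of these is $0$, $k+1$, or the pivot of an ancestor. So the
run lies strictly between $i$ and $j$, and it is not needed after the call returns. Hence there
is at most one construction per run and $O(1)$ per piece, for a total of $O(n\log\ell)$ time.
This proves Theorem~\ref{Thm:Main}.

\section{Division into Disks}\label{sec:Div}
It remains to prove Theorem~\ref{Thm:Div}. We cover $D$ by $O(1+N/\ell^2)$ trees that are shallow
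except behind short cycles, contract them, and reduce the contracted graph to a triangulation.

\subsection{Levels and rims}
The \emph{level} of a vertex is the least number of edges on a path from it to the boundary. A
\emph{lower neighbor} of a vertex is a neighbor whose level is smaller by one. Select the
positive levels in one residue class modulo $\ell$, chosen so that they contain at most $N/\ell$
vertices in all.

For a selected level $h$, a connected component $C$ of the subgraph induced by the levels at
least $h$ is a \emph{cap}, and its vertices of level $h$ form its \emph{rim}. Any two caps are
disjoint or nested. The graph $D-C$ is connected, because from any of its vertices we can descend
to the boundary without entering $C$.

\begin{Lem}\label{Lem:Rim}
The rims are the connected components of the subgraphs induced by single selected levels.
\end{Lem}
\begin{proof}
Each such component lies in one cap, so it suffices to show that the rim of a cap $C$ is
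connected. Both $C$ and $D-C$ are connected, so $\delta(C)$ is a simple cycle of the dual. It
contains no boundary edge, so consecutive edges of this cycle are sides of a common inner face.
That face has at most three sides, so the ends of the two edges in $C$ are equal or adjacent.
Finally, the ends in $C$ of the edges of $\delta(C)$ are exactly the rim vertices.
\end{proof}

Call a cap and its rim \emph{thin} if the rim has fewer than $\ell$ vertices. A vertex is
\emph{buried} if it lies in some thin cap but not on the rim of that cap. As caps are disjoint or
nested, a rim is buried entirely or not at all. If $u$ is any lower neighbor of $v$, then $v$ is
buried exactly when $u$ lies in a thin cap, that is, when $u$ is buried or on a thin rim. So the
rims and the buried vertices can be found in linear time.

\subsection{A spanning forest}
Define a spanning forest $F$ of $D$ by four rules.
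\begin{enumerate}
\item Split the boundary into $O(1+N/\ell^2)$, and at least three, vertex-disjoint paths with at
most $\ell^2$ vertices each. Put these \emph{arcs} in $F$. Each arc serves as the root of a tree.
\item For each unburied rim $R$ that is not thin, take a rooted spanning tree of $R$. Choose a
residue class of depths modulo $\ell$ with at most $|R|/\ell$ vertices, and detach these vertices
from their parents. Put in $F$ the resulting rooted trees. There are at most
$1+|R|/\ell\leq2|R|/\ell$ of them, each of height less than $\ell$.
\item For each unburied thin rim, take a spanning tree of the rim and attach one of its vertices
to a lower neighbor.
\item Attach every remaining vertex to a lower neighbor.
\end{enumerate}
Only the first two rules create roots, so $F$ has $M=O(1+N/\ell^2)$ trees.

An unburied vertex reaches its root within $3\ell$ edges of $F$. Indeed, it takes fewer than
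$\ell$ steps inside a thin rim, if it starts on one. A lower neighbor of an unburied vertex lies
in no thin cap, so at most $\ell$ downward steps then lead to an arc or to a rim of Rule~2. Fewer
than $\ell$ steps remain.

\subsection{The skeleton}
Contract every tree of $F$ to a vertex, keeping loops and parallel edges. The result is a
triangulated disk with $M$ vertices, since the arcs lie in different trees.

While some inner face has fewer than three sides, its sides are loops or two parallel edges. One
of them is therefore a non-boundary edge that lies on a cycle, and we delete it. This keeps the
graph connected and merges two inner faces into one with at most $2+3-2=3$ sides. With a queue of
faces, the process takes linear time. At the end every inner face has exactly three sides, so by
Euler's formula there are at most $2M$ of them. Call the edges that remain \emph{survivors}.

\begin{Lem}\label{Lem:Survivor}
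No survivor has a buried end in $D$.
\end{Lem}
\begin{proof}
Suppose a survivor $e$ has a buried end, and let $C$ be the largest thin cap containing that end.
The end is not on the rim of $C$, so both ends of $e$ lie in $C$. The rim of $C$ is unburied, so
by Rules~3 and~4, $F$ contains a spanning tree of $C$. With this tree, $e$ closes a cycle in $C$.
The graph $D-C$ is connected and contains the boundary, so it lies outside this cycle. After the
contraction, $e$ is thus a loop that encloses no vertex. Among $e$ and the surviving loops inside
it, an innermost one bounds an inner face with one side, a contradiction.
\end{proof}

Take the subgraph of $D$ formed by $F$ and the survivors, and repeatedly delete vertices of
degree one. Let $K$ be the result. It is connected and contains the boundary, and its inner faces
correspond to the at most $2M$ triangles above. The walk around an inner face consists of three
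survivor sides joined by three possibly empty walks in $F$. As $K$ has no vertex of degree one,
these walks never turn back along an edge, so they are simple paths of $F$. By
Lemma~\ref{Lem:Survivor}, their ends are within $3\ell$ edges of a root. Each of the three paths
therefore consists of at most $6\ell$ non-boundary edges and at most one subpath of an arc. Each
of the three survivors adds one boundary or non-boundary edge. This proves
Theorem~\ref{Thm:Div}.

\section{Concluding Remarks}\label{sec:Concl}
Bounding only the perimeters of the pieces gives a connected skeleton, and with it a one-phase
proof of the $O(n\log\log n)$ time and $O(n)$ space bounds. The running time exceeds linear only
through Lemma~\ref{Lem:MSSP}, applied with polylogarithmically many marked leaves. Can the
distances that the recursion actually queries be supplied in $O(n)$ total time?

\end{document}
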